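\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title{An additive bound for the digits and the prime factors of an integer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be an integer which is not a multiple of $b$ and has $k$ nonzero digits in base $b$. Bugeaud and Kaneko bounded $\log\log N$, roughly, by the product of $k$ and a quantity depending on the prime factors of $N$. We replace the product by a sum. It follows that $k$ or the greatest prime factor of a large $N$ is at least $(\log\log N)/(10\log\log\log N)$, which is nearly the square of the earlier bound. We also obtain, for every $k$, an effective power saving for the $S$-part of $N$.
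\end{abstract}

\section{Introduction and results}

By a theorem of Stewart \cite{Ste}, if $a,b\ge2$ are multiplicatively independent integers and $m$ is large, then $a^m$ needs more than $(\log m)/(2\log\log m)$ nonzero digits in base $b$. Bugeaud \cite{Bu18} asked, more generally, whether a large integer can be both very smooth and very sparse in a given base. For recent ineffective results in this circle of ideas, see \cite{Bu26}.

We fix an integer $b\ge2$. We write $P[N]$ for the greatest prime factor of $N$, $\omega(N)$ for the number of its distinct prime factors, and $\log_j$ for the $j$-th iterate of the logarithm. The main result of Bugeaud and Kaneko \cite[Theorem 1.2]{BK} states that every large $N$ with $b\nmid N$ and with $k$ nonzero digits in base $b$ satisfies
\begin{equation}\label{BK}
\log_2N\le k\Bigl(c+\log k+\omega(N)\bigl(C+\log_2P[N]\bigr)+\log_2(k\log P[N])\Bigr).
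\end{equation}
For fixed $k\ge3$, they also obtained
\begin{equation}\label{BK2}
P[N]>\Bigl(\frac1{k-2}-\eps\Bigr)\log_2N\,\frac{\log_3N}{\log_4N}.
\end{equation}
We know of no published improvement of either estimate. Their method bounds each gap between nonzero digits by a separate linear form in logarithms, so the prime factors of $N$ are paid for $k$ times. In this paper we treat many gaps at once. A first consequence is that the order of magnitude in \eqref{BK2} persists when $k$ is as large as a constant multiple of Stewart's bound.

\begin{theorem}\label{thm1}
Let $0<\eps<1/3$. There is an effectively computable $N_0=N_0(b,\eps)$ with the following property. If $N>N_0$ is not a multiple of $b$ and has at most
\[
\frac{\eps}{4}\,\frac{\log_2N}{\log_3N}
\]
nonzero digits in base $b$, then
\[
P[N]>\Bigl(\frac13-\eps\Bigr)\log_2N\,\frac{\log_3N}{\log_4N}.
\]
\end{theorem}

Under the same hypothesis, \cite[Theorem 1.3]{BK} gives only $P[N]\gg\log_3N\log_4N/\log_5N$. For fixed $k$, Theorem \ref{thm1} improves \eqref{BK2} when $k\ge6$, but not when $k\le5$.

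For a finite, non-empty set $S$ of primes, let $[N]_S$ be the largest divisor of $N$ composed of primes in $S$, and put
\[
\Omega=\Omega(S)=\sum_{q\in S}\log\log(8q).
\]
Each term of this sum exceeds $1$. Our main result is uniform in $k$ and in $S$.

\begin{theorem}\label{main}
For every $\eps>0$ there is an effectively computable $c=c(b,\eps)$ with the following property. Let $S$ be a finite, non-empty set of primes. If $N\ge3$ is not a multiple of $b$ and has $k$ nonzero digits in base $b$, then
\[
\log_2N\le\log_2\frac{bN}{[N]_S}+(3+\eps)\,\Omega+9k\log(\Omega+\log k)+ck .
\]
\end{theorem}

Take for $S$ the set of prime factors of $N$. Since $k\log(\Omega+k)\le k\log k+\Omega$, we get in particular
\[
\log_2N\ll_b k\log k+\omega(N)\log_2(8P[N]).
\]
Thus the factor $k$ which multiplies $\omega(N)$ in \eqref{BK} has disappeared. We record two further consequences.

\begin{corollary}\label{cor1}
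There is an effectively computable $N_0=N_0(b)$ such that the following holds for every $N>N_0$ which is not a multiple of $b$ and has $k$ nonzero digits in base $b$. If $P[N]\le\log_2N$, then
\[
k\ge\frac{\log_2N}{10\log(P[N]+\log_3N)}.
\]
In all cases,
\[
\max\{k,P[N]\}\ge\frac{\log_2N}{10\log_3N}.
\]
\end{corollary}

The lower bound for this maximum in \cite[Corollary 1.4]{BK} is $\frac13(\log_2N\log_3N/\log_4N)^{1/2}$. The first inequality exceeds the order $\log_2N/\log_3N$ of \cite{Ste} and \cite[Corollary 1.5]{BK} throughout the range $P[N]=(\log_2N)^{o(1)}$.

\begin{corollary}\label{cor2}
There is an effectively computable $c=c(b)$ such that, for every finite, non-empty set $S$ of primes and every $N\ge 3$ with $b\nmid N$ and at most $k$ nonzero digits in base $b$,
\[
[N]_S\le bN^{1-\delta},\qquad\text{where}\quad \delta=\rme^{-4\Omega}\bigl(c(\Omega+\log k)\bigr)^{-9k}.
\]
\end{corollary}

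An effective power saving was obtained in \cite{Bu18} for $k\le3$. The case $k\ge4$ was left open in \cite[Remark 4.3]{BK}.

Theorem \ref{main} comes from Lemma \ref{key}, which says that an integral $S$-unit cannot have good $p$-adic rational approximations at many different scales. We prove it without invoking bounds for linear forms in logarithms, but we borrow several ideas from their theory. We use Laurent's interpolation determinants \cite{Lau} and Schneider's method in several variables, as developed by Waldschmidt \cite{Wal}. An extra variable with derivatives plays a role dual to the device of Hirata-Kohno \cite{HK}. Restricting the exponents at a cost exponential in the number of primes follows Matveev \cite{Mat} and Yu \cite{Yu}. The use of one weighted variable for each approximation goes back to Roth, and it has recently been applied to $\pi$ and to logarithms \cite{OA,LJZ}. The main difficulty here is to avoid losing a power of $|S|$ for each prime in the zero estimate. To do so, we reduce modulo an auxiliary prime and apply the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}.

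Section 2 contains the lattice estimate and the zero estimate. The results above are proved in Section 3, and Section 4 discusses what remains open.

\section{Estimates for lattices and for zeros of polynomials}

For a lattice $\mathcal L$ of rank $d$ in a Euclidean space, put $\varrho(\mathcal L)=\sum_{x\in\mathcal L}\exp(-\pi\|x\|^2)$. Sublattices may have any rank, and $\det\{0\}=1$. By Poisson summation, the Gaussian sum over a translate of $\mathcal L$ is at most $\varrho(\mathcal L)$, and
\begin{equation}\label{scale}
\varrho(\alpha\mathcal L)\le\alpha^{-d}\varrho(\mathcal L)\qquad(0<\alpha\le1).
\end{equation}
The case $G=1$ of the next statement is the reverse Minkowski theorem \cite[Theorem 1.2]{RS}.

\begin{theorem}\label{RM}
Let $\mathcal L$ have rank $d\ge1$, let $G\ge1$, and let $t\ge10(\log d+2)$. If every sublattice of $\mathcal L$ has determinant at least $1/G$, then $\varrho(t\mathcal L)\le3G/2$.
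\end{theorem}

\begin{proof}[Reduction to $G=1$]
A lattice is called stable if it has determinant $1$ and all its sublattices have determinant at least $1$. We use two standard facts, for which see \cite[Section 2]{RS}. First, an orthogonal sum of stable lattices is stable. Second, the canonical filtration $0=\mathcal L_0\subset\dots\subset\mathcal L_u=\mathcal L$ has quotients $\alpha_i\mathcal M_i$, with $\mathcal M_i$ stable of rank $d_i$ and $\alpha_1<\dots<\alpha_u$. Summing coset by coset and using \eqref{scale}, we get
\[
\varrho(t\mathcal L)\le\prod_i\varrho(t\alpha_i\mathcal M_i)\le\varrho\Bigl(t\bigoplus_i\mathcal M_i\Bigr)\prod_{\alpha_i<1}\alpha_i^{-d_i}.
\]
The first factor on the right is at most $3/2$. The second equals $1/\det\mathcal L_j$ for some $j$, so it is at most $G$.
\end{proof}

The following zero estimate adapts the arguments of Philippon \cite{Phi} and of Faltings's product theorem \cite{Fal} to positive characteristic. We write $\partial_0=\partial/\partial y_0$.

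\begin{lemma}\label{zero}
Let $r\ge2$, $n\ge r+2$, $J\ge2$ be integers and let $\ell$ be a prime. Let $1\le L_i\le T_i$ $(0\le i\le r)$ be real numbers with
\[
L_r=1,\qquad T_0<\ell,\qquad T_1+\dots+T_r<\ell,\qquad L_i\ge2Jn^2T_j\quad(i<j).
\]
Let $\zeta_1,\dots,\zeta_{r-1}\in\F_\ell^*$, with $\zeta_{r-1}$ of order at least $J^2$. Let $\Sigma$ be a set of integers $\mu$ satisfying $|\mu|+nL_1<\ell/2$, and let $\gamma_\mu\in\F_\ell^*$ for $\mu\in\Sigma$. Suppose that a nonzero $F\in\F_\ell[y_0,\dots,y_r,X]$, with $\deg_{y_i}F\le T_i$ and $\deg_XF<J$, satisfies
\[
\partial_0^jF\bigl(\mu,\mu+v_1,\dots,\mu+v_{r-1},\mu,\gamma_\mu\zeta_1^{v_1}\cdots\zeta_{r-1}^{v_{r-1}}\bigr)=0
\]
for all $\mu\in\Sigma$ and all integers $0\le j\le nL_0$, $0\le v_i\le nL_i$. Then $\Sigma=\Sigma_0\cup\dots\cup\Sigma_{r-1}$, where
\[
|\Sigma_0|\le2Jn^3\prod_{j=0}^r\frac{nT_j}{L_j},
\]
and, for $1\le i<r$, the set $\Sigma_i$ is covered by at most $Jn^3\prod_{j=1}^i(nT_j/L_j)$ intervals of length $2nL_i$.
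\end{lemma}

\begin{proof}
We work in $\K^{r+1}\times\K^*$, where $\K$ is an algebraic closure of $\F_\ell$. For $v\in\Z^{r-1}$, let $\tau_v$ be the map which adds $v_i$ to $y_i$ $(1\le i<r)$ and multiplies $X$ by $\prod\zeta_i^{v_i}$. For $0\le u\le r+2$, let $\mathcal V(u)$ be the set of $v$ with $0\le v_i\le uL_i$. Let $I_u$ be the ideal generated by the $\partial_0^jF\circ\tau_v$ with $j\le uL_0$ and $v\in\mathcal V(u)$, and let $Z_u$ be its zero set.

Embed $(\mathbb P^1)^{r+2}$ by the forms of multidegree $(\lfloor T_0\rfloor,\dots,\lfloor T_r\rfloor,J)$. Define the \emph{mass} of an irreducible component $V$ of $Z_u$ to be the length of $I_u$ along $V$ multiplied by $\deg\overline V/\deg(\mathbb P^1)^{r+2}$. The components of codimension $g$ are also components of the intersection of $g$ general linear combinations of the generators, with lengths at least as large. Hence the refined B\'ezout theorem \cite[Theorem 12.3]{Ful} shows that
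\begin{equation}\label{bez}
\text{the components of $Z_u$ of a given codimension have total mass at most $1$.}
\end{equation}

Fix $\mu\in\Sigma$. The set $Z_u$ contains
\[
\mathcal E_u=\{\tau_v(\mu,\dots,\mu,\gamma_\mu):v\in\mathcal V(r+2-u)\}.
\]
The largest dimension of a component of $Z_u$ meeting $\mathcal E_u$ lies in $[0,r+1]$ and does not increase with $u$. It therefore takes the same value at $u$ and $u+1$ for some $u\le r+1$. Choose a component $V$ of $Z_{u+1}$ of this dimension which meets $\mathcal E_{u+1}$. For each $v\in\mathcal V(1)$, the variety $\tau_vV$ lies in $Z_u$ and meets $\mathcal E_u$, so it is a component of $Z_u$. Moreover, $\partial_0^jI_u$ vanishes on it for $j\le L_0$. We call these components the \emph{family} of $\mu$.

Consider the $y_j$ as functions on $V$. Let $\mathcal J$ be the set of $j$ such that $y_j$ is algebraic over $\K(y_i:i<j)$, and let $\mathcal J'$ be the set of $j$ such that $y_j$ is algebraic over $\K(y_i:i>j)$. These sets have the same cardinality. Both contain the set $\mathcal C$ of indices $j$ for which $y_j$ is constant on $V$.

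Suppose that $\mathcal J$ is empty. Then $V$ is a component of $\{F=0\}$ dominating $\K^{r+1}$, and there are fewer than $J$ such components. Since $L_{r-1}\ge J$, the variety $V$ is stable under $\tau_{(0,\dots,0,a)}$ for some $0<a<J$. The $\ell$-th power of this map is $X\mapsto\zeta_{r-1}^aX$. A general fibre of $V$ over $\K^{r+1}$ is non-empty and has fewer than $J$ points, so $\zeta_{r-1}^a$ has order less than $J$. This contradicts our assumption. Hence $\mathcal J\neq\emptyset$.

The $y_j$ with $j\in\mathcal J'$ are algebraic over the remaining $y_j$. Consequently,
\begin{equation}\label{line}
\text{$V$ is not stable under any line of translations supported on $\mathcal J'$.}
\end{equation}
We claim that the $\tau_vV$, for $v\in\mathcal V(1)$ supported on $\mathcal J'$, are distinct. Otherwise $V$ is stable under some $\tau_w$, with $w\not\equiv0\pmod\ell$ supported on $\mathcal J'$. It is then stable under $\tau_w^{\ell-1}$, which translates by $-w$ and fixes $X$. Every line of direction $w$ through a point of $V$ thus has $\ell$ points in $Z_u$. As $T_1+\dots+T_r<\ell$, it lies in $Z_u$. Since $V$ is a component of $Z_u$, this contradicts \eqref{line}.

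Suppose next that $0\in\mathcal J'$, and let $\mathfrak p$ be the ideal of a member of the family. If $\partial_0\mathfrak p\subset\mathfrak p$, then Taylor's formula and $T_0<\ell$ show that the lines in the direction of $y_0$ through this member lie in $Z_u$. This again contradicts \eqref{line}. So there is $g\in\mathfrak p$ with $\partial_0g\notin\mathfrak p$. For $a=\lfloor L_0\rfloor$ and $h\notin\mathfrak p$, we have
\[
\partial_0^a(hg^a)\equiv a!\,h\,(\partial_0g)^a\not\equiv0\pmod{\mathfrak p},
\]
whence $hg^a\notin I_u$. The length of $I_u$ at $\mathfrak p$ is therefore at least $a+1>L_0$.

The $y_j$ with $j\notin\mathcal J$, together with $X$ if necessary, form a transcendence basis of $\K(V)$. This gives
\[
\frac{\deg\overline V}{\deg(\mathbb P^1)^{r+2}}\ge\frac1{Jn\prod_{j\in\mathcal J}nT_j}.
\]
Recalling that $L_r=1$, we conclude that the family of $\mu$ has mass at least
\begin{equation}\label{mass}
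\frac1{Jn}\prod_{j\in\mathcal J'}L_j\prod_{j\in\mathcal J}\frac1{nT_j}.
\end{equation}

Write $\mathcal J\setminus\mathcal C=\{j_1<\dots<j_e\}$ and $\mathcal J'\setminus\mathcal C=\{j_1'<\dots<j_e'\}$. We claim that $j_a'<j_a$ for every $a$. For $A\subset\{0,\dots,r\}\setminus\mathcal C$, let $\phi(A)$ be $|A|$ minus the transcendence degree of $\K(y_j:j\in A)$. The function $\phi$ is supermodular, is at most $e$, and vanishes on sets with at most one element. For $A=\{j\notin\mathcal C:j\le j_a\}$ and $A'=\{j\notin\mathcal C:j\ge j_a'\}$ we have $\phi(A)=a$ and $\phi(A')=e-a+1$. Hence $\phi(A\cap A')\ge1$, so $|A\cap A'|\ge2$, which proves the claim.

It follows that \eqref{mass} is at least
\[
\frac{(2Jn)^e}{Jn}\prod_{j\in\mathcal C}\frac{L_j}{nT_j}.
\]
If $\mathcal C$ were empty, then $e\ge1$ and this would contradict \eqref{bez}. Define the \emph{type} of $\mu$ to be $0$ if $0\in\mathcal C$, and $\max\mathcal C$ otherwise.

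If $\mu$ has type $i$, then $y_i$ is constant on every member of its family. Its value is $\mu$ if $i\in\{0,r\}$, and it is the residue of an integer in $[\mu,\mu+nL_i]$ otherwise. Thus distinct integers of type $0$ have disjoint families, and so do distinct integers of type $r$. The same holds for integers of type $i\in[1,r-1]$ at distance greater than $nL_i$. There are at most $n^2$ choices for $u$ and the codimension. Therefore \eqref{bez} gives the stated bound for the set $\Sigma_0$ of integers of type $0$ or $r$. For $1\le i<r$, it gives the stated bound for a maximal set of integers of type $i$ at mutual distances greater than $nL_i$. The intervals of length $2nL_i$ centred at these integers cover the set $\Sigma_i$ of integers of type $i$.
\end{proof}

\section{Proofs}

We write $h(x/y)=\log\max\{|x|,|y|\}$ for a reduced fraction $x/y$, and $\ord_p$ for the $p$-adic valuation. All constants below are effectively computable.

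\begin{lemma}\label{key}
For $0<\eps\le1$ there is $c_1=c_1(\eps)\ge1$ with the following property. Let $p,q_1,\dots,q_s$ be distinct primes, where $s\ge1$, and let $\xi=q_1^{m_1}\cdots q_s^{m_s}$ with integers $m_j\ge0$. Let $r\ge2$ and $n\ge r+s+1$ be integers, and put $\theta=c_1n^8$. Let $a_1,\dots,a_r$ be distinct rational numbers, and let $h_i,w_i$ be positive real numbers with
\[
h(a_i)\le h_i,\quad \theta h_i\le w_i\le\ord_p(a_i-\xi)\quad(1\le i\le r),\qquad w_i\le h_{i+1}\quad(1\le i<r).
\]
Let $B\ge1$ be a real number and $E$ an integer such that
\begin{equation}\label{hyp}
\log\xi\le h_r\rme^B,\qquad n+c_1+\eps\log\frac{Bh_r}{h_1}\le E\le\frac{h_1}B.
\end{equation}
Then
\begin{equation}\label{concl}
\prod_{i=1}^{r-1}\frac{w_i}{\theta h_i}\le Bp^E\prod_{j=1}^s\bigl(c_1(\log8n)^2\log q_j\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We may take $w_r=\theta h_r$. Suppose that \eqref{concl} fails. Put
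\[
\kappa=300/\eps,\qquad J=\lceil4\rme^{\kappa+1}\rceil,\qquad c_1=500J^2,\qquad\Theta=500Jn^5,\qquad\Xi=\rme^{E/\eps}.
\]
Then $\theta=\Theta Jn^3$. The numbers $n$, $J$, $c_1$, $1/\eps$ are at most $E$, and $\Xi\ge\max\{E^{10},2^n,Bh_r/h_1\}$. Further, put
\begin{gather*}
T=h_r\Xi^{10},\qquad Y=2T\log8n,\qquad H=\frac{\sqrt s\,T}J,\qquad t=20\log8n,\qquad\eta=\frac H{tY}=\frac{\sqrt s}{40J(\log8n)^2},\\
D_{i-1}=\frac{ET}{Jn^2h_i},\qquad T_i=\frac{nET}{w_i}\quad(1\le i\le r),\qquad D_r=1,\qquad\Pi_i=\prod_{j=1}^i\frac{D_j}{\Theta T_j}.
\end{gather*}
For $1\le i\le r$ we have
\begin{equation}\label{par}
1\le D_i\le T_i\le\frac{nT}{\theta B},\qquad\frac{D_{i-1}}{\Theta T_i}=\frac{w_i}{\theta h_i}\ge1,\qquad nD_0\le\min\Bigl\{\frac T{Jn},E\,\Xi^{11}\Bigr\}.
\end{equation}
Set $\zeta_i=a_i/a_{i+1}$ for $i<r$ and $\zeta_r=a_r/\xi$, so that $\ord_p(\zeta_i-1)\ge w_i$. The number $\zeta_{r-1}$ is different from $1$ and congruent to $1$ modulo $p^2$, so it is not a root of unity.

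\medskip\noindent\emph{Step 1. Choice of a lattice.}
Write $m=(m_1,\dots,m_s)$ and $q^z=\prod q_j^{z_j}$. Equip $\R^s$ with the Euclidean norm given by $\|z\|^2=s\sum(z_j\log q_j)^2$, so that $h(q^z)\le\|z\|$ for $z\in\Z^s$. By the Cauchy--Binet formula, every sublattice $\Lambda\subset\Z^s$ of rank $d$ satisfies
\begin{equation}\label{det}
\det\Lambda\ge(\sqrt s\log2)^d\ge\eta^d.
\end{equation}
The lattice $\Lambda_0=\{z\in\Z^s:q^z\equiv1\bmod p^E\}$ has determinant at most $p^Es^{s/2}\prod\log q_j$. For a sublattice $\Lambda\subset\Lambda_0$ of rank $d\ge0$ and for $0\le i<r$, put
\[
M_i(\Lambda)=\Bigl(\frac1{D_i^2}+\frac{\dist(m,\R\Lambda)^2}{H^2}\Bigr)^{-1/2},\qquad
\Psi_i(\Lambda)=\frac{\eta^d}{\det\Lambda}\,M_i(\Lambda)\,\frac{\Pi_r}{\Pi_i}.
\]
Note that $D_i\Pi_r/\Pi_i=\prod_{j>i}w_j/(\theta h_j)$. Hence $\Psi_{r-1}(\Lambda)\le1$ for every $\Lambda$, whereas the failure of \eqref{concl} gives $\Psi_0(\Lambda_0)>B$.

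Only finitely many pairs $(i,\Lambda)$ satisfy $\Psi_i(\Lambda)\ge1$. Choose one for which $\Psi_i(\Lambda)$ is maximal, and denote the maximum by $\Psi$. Then $\Psi>B$ and $i\le r-2$. We discard $a_1,\dots,a_i$ and renumber, keeping $n$, $E$, $B$ and $T$. The hypotheses of the lemma are preserved, so we may assume that $i=0$.

From now on $\Lambda$ is this lattice, $d$ is its rank, and $M_i=M_i(\Lambda)$. Maximality gives $M_i\le M_0\Pi_i$. In particular $M_0\ge2M_1$, which implies $\dist(m,\R\Lambda)^2/H^2\le1/(3D_1^2)$. Therefore
\begin{equation}\label{Mi}
M_0\ge M_i\ge D_i/2\ge\Xi^9\qquad(1\le i<r).
\end{equation}

Let $\Lambda^*\subset\R\Lambda$ be the dual lattice, and put $g(\lambda)=\exp(-\pi H^2\|\lambda\|^2/Y^2)$. We claim that
\begin{gather}
\sum_{\lambda\in\Lambda^*}g(\lambda)\exp\bigl(-\pi M_i^2\langle\lambda,m\rangle^2/Y^2\bigr)\le\frac{3M_0\Pi_i}{2M_i}\qquad(0\le i<r),\label{G1}\\
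\sum_{\lambda\in\Lambda^*}g(\lambda)\le\frac{3M_0\Pi_r}{2\Psi}\le2\Xi.\label{G2}
\end{gather}
Let $\mathcal N\subset\Lambda^*$ be a primitive sublattice of rank $e$, let $\Lambda'=\Lambda\cap\mathcal N^\perp$, and let $m_{\mathcal N}$ be the orthogonal projection of $m$ on $\R\mathcal N$. Then
\[
\det\mathcal N=\frac{\det\Lambda'}{\det\Lambda},\qquad\dist(m,\R\Lambda')^2=\dist(m,\R\Lambda)^2+\|m_{\mathcal N}\|^2.
\]
For the quadratic form $\eta^2\bigl(\|\lambda\|^2+M_i^2\langle\lambda,m\rangle^2/H^2\bigr)$, the lattice $\mathcal N$ thus has determinant
\[
\eta^e\det\mathcal N\,\Bigl(1+\frac{M_i^2\|m_{\mathcal N}\|^2}{H^2}\Bigr)^{1/2}=\frac{\Psi_i(\Lambda)}{\Psi_i(\Lambda')}\ge\frac{\Psi_i(\Lambda)}{\Psi}=\frac{M_i}{M_0\Pi_i}.
\]
For the form $\eta^2\|\lambda\|^2$, its determinant is at least $\eta^d/\det\Lambda=\Psi/(M_0\Pi_r)$, by \eqref{det} applied to $\Lambda'$. Since $M_0\Pi_r\le D_0\Pi_r\le h_r/h_1$, Theorem \ref{RM} gives both claims. (If $d=0$, the sums equal $1$ and the claims follow by taking $\mathcal N=0$.)

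\medskip\noindent\emph{Step 2. Choice of an auxiliary prime.}
We shall find a prime $\ell\in(Y/2,Y]$ at which all the $q_j$ and $a_i$ are units, modulo which $\zeta_{r-1}$ has order at least $J^2$, and such that
\begin{equation}\label{wrap}
\sum_{\lambda\in\Lambda^*}g(\lambda)\sum_{j\in\Z\setminus\{0\}}\exp\Bigl(-\pi M_i^2\Bigl(\frac{\langle\lambda,m\rangle}\ell-j\Bigr)^2\Bigr)\le\frac1{10}\qquad(0\le i<r).
\end{equation}
We measure a set of primes in $(Y/2,Y]$ by the sum of their logarithms. The set of all of them has measure at least $Y/3$. Those which violate one of the first two conditions have measure at most $s\log Y+2rh_r+3J^4h_r\le Y/\Xi$.

Let $\mathcal S=\{\lambda\in\Lambda^*:g(\lambda)\ge\Xi^{-4}\}$. By \eqref{G2} and \eqref{scale},
\[
|\mathcal S|\le2\Xi^5,\qquad\sum_{\lambda\notin\mathcal S}g(\lambda)\le\Xi^{-3}\sum_\lambda g(\lambda)^{1/4}\le\Xi^{-3}\,2^d\,2\Xi\le\frac2\Xi.
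\]
Fix $\lambda\in\mathcal S$ and put $x=\langle\lambda,m\rangle$. Since $\|m\|\le\sqrt s\log\xi$, we have $|x|\le\Xi h_r\rme^B$. We exclude the primes $\ell$ for which $|x-j\ell|\le Y\Xi^{-8}$ for some $j\ne0$. For these, $|j\ell|\le Y\rme^B/2$ and $|j|\le\rme^B\le\rme^\Xi$. Their measure is at most $50Y\Xi^{-7}$, as we now check.

If $\log Y\le4\Xi$, each of them divides one of at most $3Y\Xi^{-8}$ nonzero integers of absolute value at most $\rme^{5\Xi}$, and the bound follows. If $\log Y>4\Xi$, each $j$ confines $\ell$ to an interval of length $y=2Y\Xi^{-8}/|j|\ge Y^{1/2}$. By the Brun--Titchmarsh inequality \cite{MV}, this interval contains at most $3y/\log y$ primes, whose measure is at most $6y$. Summing over $j$ gives at most $24Y\Xi^{-8}(1+B)$, and the bound follows again.

The total excluded measure is at most $Y/\Xi+100Y/\Xi^2<Y/3$, so some prime $\ell$ remains. For this prime, by \eqref{Mi}, the inner sum in \eqref{wrap} is at most $3\exp(-\pi\Xi^2)$ when $\lambda\in\mathcal S$, and it is always at most $2$. This proves \eqref{wrap}.

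\medskip\noindent\emph{Step 3. The residue classes modulo $\ell$.}
Let $m'$ be the orthogonal projection of $m$ on $\R\Lambda$. For $(z,\mu)\in\Lambda\times\Z$, put
\[
Q(z,\mu)=\frac{\|z-\mu m\|^2}{H^2}+\frac{\mu^2}{D_0^2}=\frac{\|z-\mu m'\|^2}{H^2}+\frac{\mu^2}{M_0^2}.
\]
Given $z_0\in\Lambda$, let $\Sigma(z_0)$ be the set of integers $\mu$ such that $Q(z,\mu)\le s+1$ for some $z\in z_0+\ell\Lambda$. Define
\[
f(\mu)=\frac{\ell^d\det\Lambda}{H^d}\sum_{z\in z_0+\ell\Lambda}\exp\bigl(-\pi\|z-\mu m'\|^2/H^2\bigr).
\]
We claim that, for $1\le i<r$ and every interval $I$ of length $D_i$,
\begin{equation}\label{frost}
f(\mu)\le\frac{3M_0\Pi_r}{2B},\qquad\sum_{\mu\in I}f(\mu)\le40M_0\Pi_i,\qquad\sum_{\mu\in\Sigma(z_0)}f(\mu)\ge\frac{M_0}3.
\end{equation}
Poisson summation gives
\[
f(\mu)=\sum_{\lambda\in\Lambda^*}\exp\bigl(-\pi H^2\|\lambda\|^2/\ell^2\bigr)\exp\bigl(2\pi\mathrm i\langle\lambda,z_0-\mu m\rangle/\ell\bigr),
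\]
so the first inequality follows from \eqref{G2} and $\ell\le Y$. A second Poisson summation gives, for real $\mu_0$ and $0\le i<r$,
\[
\sum_{\mu\in\Z}f(\mu)\rme^{-\pi(\mu-\mu_0)^2/M_i^2}=M_i\sum_{\lambda\in\Lambda^*}\sum_{j\in\Z}u_{\lambda,j}\exp\Bigl(-\frac{\pi H^2\|\lambda\|^2}{\ell^2}-\pi M_i^2\Bigl(\frac{\langle\lambda,m\rangle}\ell-j\Bigr)^2\Bigr),
\]
where $|u_{\lambda,j}|=1$ and $u_{0,0}=1$. By \eqref{G1} and \eqref{wrap}, this is at most $1.6M_0\Pi_i$. Taking for $\mu_0$ the centre of $I$, and using \eqref{Mi} and $1.6\,\rme^\pi<40$, we get the second inequality.

For $i=0$ and $\mu_0=0$, the same formula shows that
\[
\frac{\ell^d\det\Lambda}{H^d}\sum_{z\in z_0+\ell\Lambda}\sum_{\mu\in\Z}\rme^{-\pi Q(z,\mu)}\ge\Bigl(1-\frac12-\frac1{10}\Bigr)M_0=0.4M_0.
\]
With $Q/4$ in place of $Q$, Poisson summation bounds the left-hand side by $2^{d+1}\cdot1.6M_0$. Hence the terms with $Q>s+1$ contribute at most $(2\rme^{-3\pi/4})^{s+1}\cdot1.6M_0<0.06M_0$. The third inequality follows.

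\medskip\noindent\emph{Step 4. A matrix of large rank.}
The columns are indexed by the $(z,\mu,v,j)\in\Lambda\times\Z\times\Z^{r-1}\times\Z$ with
\[
Q(z,\mu)\le s+1,\qquad0\le v_i\le nD_i,\qquad0\le j\le nT/B.
\]
To such a column we attach the point $(z,y_0,\dots,y_r,X)$ given by $y_0=y_r=\mu$, $y_i=\mu+v_i$ for $1\le i<r$, and
\begin{equation}\label{X}
X=q^{z-\mu m}\,a_1^\mu\prod_{i=1}^{r-1}\zeta_i^{v_i}=q^z\prod_{i=1}^r\zeta_i^{y_i}.
\end{equation}
For a polynomial $F(z,y_0,\dots,y_r,X)$ with rational coefficients, let $[F]$ be the row whose entry in this column is the value of $\partial_0^jF/j!$ at the attached point. It depends only on the restriction of $F$ to $z\in\R\Lambda$.

Give weight $E$ to $y_0$ and to the coordinates of $z$, weight $w_i$ to $y_i$ for $i\ge1$, and weight $0$ to $X$. Put $n'=d+r+1\le n$. Call $F$ \emph{admissible} if its weighted degree is at most $n'ET$ and $\deg_XF<J$. Let $\rho$ be the dimension of the space of rows $[F]$ with $F$ admissible.

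Let $z_1',\dots,z_d'$ be the coordinates with respect to a basis of $\Lambda$. For real $u$, let $R(u)$ be the number of monomials in $z_1',\dots,z_d',y_0,\dots,y_r$ of weight at most $(n'+u)ET$. The weights of these $n'$ variables add up to at most $n\theta h_r\le ET$. Comparison with volumes of simplices gives $R(u)\le(1+(u+1)/n')^{n'}R(0)$ for $u\ge-n'$. Hence, for all $u$,
\begin{equation}\label{R}
R(u)\le\rme^{u+1}R(0).
\end{equation}

We claim that
\begin{equation}\label{rank}
\rho\ge JR(0)/2.
\end{equation}
Since $(d+1)R(-\ell/T)\le\rme R(0)/8$, at least $JR(0)/2$ admissible monomials have degree less than $\ell$ in each of $z_1',\dots,z_d',y_0$. It suffices to prove that their rows are independent.

If they are not, some linear combination $F$ of these monomials, with coprime integer coefficients, satisfies $[F]=0$. As its degree in each $z_j'$ is less than $\ell$, there is $z_0\in\Lambda$ such that $F(z_0,y_0,\dots,y_r,X)$ is nonzero modulo $\ell$. For each $\mu\in\Sigma(z_0)$, choose $z\in z_0+\ell\Lambda$ with $Q(z,\mu)\le s+1$, and let $\gamma_\mu$ be the residue of $q^{z-\mu m}a_1^\mu$. By \eqref{par} and Step 2, Lemma \ref{zero} applies to $\Sigma(z_0)$ with
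\[
T_0=\ell-1,\qquad L_0=T/B,\qquad L_i=D_i\quad(1\le i\le r).
\]
Here $T_0/L_0\le2nB$ and $\prod_{j=1}^i(nT_j/L_j)=(n/\Theta)^i/\Pi_i$. The first two inequalities of \eqref{frost} now give
\[
\frac1{M_0}\sum_{\mu\in\Sigma(z_0)}f(\mu)\le6Jn^5\Bigl(\frac n\Theta\Bigr)^r+80Jn^4\sum_{i=1}^{r-1}\Bigl(\frac n\Theta\Bigr)^i\le\frac{166Jn^5}\Theta<\frac13.
\]
This contradicts the third inequality, and \eqref{rank} is proved.

\medskip\noindent\emph{Step 5. The determinant.}
We return to the standard coordinates $z_1,\dots,z_s$. The row space is spanned by the rows of the admissible polynomials of the form
\begin{equation}\label{basis}
\binom{z_1}{\alpha_1}\cdots\binom{z_s}{\alpha_s}\;y_0^{\sigma_0}\binom{y_1}{\sigma_1}\cdots\binom{y_r}{\sigma_r}X^x.
\end{equation}
List them in order of non-decreasing $|\alpha|=\sum\alpha_j$, and keep a row if it is not in the span of the earlier ones. This selects $\rho$ rows. Choose $\rho$ columns giving a nonzero minor, and multiply each column by the $(J-1)$-th power of the denominator of its $X$. These denominators are prime to $p$, and the resulting determinant $\Delta$ is a nonzero integer.

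By the last expression in \eqref{X}, we have $X^x=\prod_j\beta_j^{xz_j'}\prod_i\zeta_i^{xy_i}$ for certain rational numbers $\beta_j\equiv1\pmod{p^E}$. Expand each factor by the binomial series, in powers of $\beta_j^x-1$ or $\zeta_i^x-1$. Up to a term of valuation at least $\kappa ET$, this expresses $X^x$ as a polynomial in $z',y_1,\dots,y_r$, of weighted degree at most $\kappa ET$ and with $p$-integral values. This polynomial does not involve $y_0$, so substituting it for $X^x$ commutes with $\partial_0$.

Thus, before the columns are rescaled, our matrix differs by entries of valuation at least $\kappa ET$ from a $p$-integral matrix of rank at most $R(\kappa)$. By \eqref{R}, \eqref{rank} and the choice of $J$, we have $R(\kappa)\le\rho/2$. Therefore $\ord_p\Delta\ge\kappa ET\rho/2$, and
\begin{equation}\label{lower}
\log|\Delta|\ge100\,\rho ET/\eps.
\end{equation}

For the upper bound, replace $\prod_j\binom{z_j}{\alpha_j}$ by $\prod_j(z_j-m_jy_0)^{\alpha_j}/\alpha_j!$ in each selected row. As $y_0$ and $z_j$ have the same weight, this adds a linear combination of admissible polynomials \eqref{basis} with smaller $|\alpha|$. Their rows lie in the span of the earlier selected rows, so $\Delta$ is unchanged.

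We now bound the new entries. The first expression in \eqref{X} gives
\[
h(X)\le\sqrt{s+1}\,(H+D_0h_1)+\sum_{i=1}^{r-1}2nD_ih_{i+1}\le4ET/J.
\]
By \eqref{par}, we have $|y_i|\le T$ and $\sigma_i\le T$ for $i\ge1$, so $\prod_{i\ge1}\bigl|\binom{y_i}{\sigma_i}\bigr|\le4^{rT}\le\rme^{2ET}$. On the circle $|y_0-\mu|=\rme^{-B}$ we have
\[
|y_0|\le\Xi^{12},\qquad\sum_{j=1}^s|z_j-m_jy_0|\le2\sqrt{s+1}\,H+2h_r\le ET.
\]
On this circle, therefore, $\prod_j|z_j-m_jy_0|^{\alpha_j}/\alpha_j!\le\rme^{ET}$. Cauchy's inequality for a derivative of order at most $nT/B$ costs a factor at most $\rme^{nT}\le\rme^{ET}$. Altogether, each entry of the rescaled matrix is at most $\rme^{8ET}\Xi^{12\sigma_0}$ in absolute value.

For $u\ge1$, the selected rows with $\sigma_0\ge u$ are independent and come from admissible multiples of $y_0^u$, so there are at most $JR(-u/T)$ of them. By \eqref{R} and \eqref{rank}, the sum of $\sigma_0$ over all selected rows is at most
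\[
JR(0)\sum_{u\ge1}\rme^{1-u/T}\le6\rho T.
\]
Finally, $\rho\le J(nT+1)^n\le\rme^{ET}$. Expanding the determinant, we obtain
\[
\log|\Delta|\le9\rho ET+72\rho T\log\Xi\le81\,\rho ET/\eps.
\]
This contradicts \eqref{lower} and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\eps\le1$. The constants $c_2,c_3,\dots$ depend only on $b$ and $\eps$. Put
\[
K=bN/[N]_S,\qquad L=\log_2N-\log_2K,\qquad\Omega'=\Omega+\log L.
\]
We may assume that $L\ge\Omega$ and that $L$ is large in terms of $b$ and $\eps$, since otherwise there is nothing to prove.

As $b\nmid N$, there is a prime $p$ with $\ord_pN<\ord_pb$. Let $q_1<\dots<q_s$ be the elements of $S\setminus\{p\}$, and let $\xi$ be the largest divisor of $N$ composed of them. Then $N/\xi\le K<N$, so $s\ge1$. Write
\[
N=d_1b^{e_1}+\dots+d_kb^{e_k},\qquad0=e_1<\dots<e_k,\qquad1\le d_i<b,
\]
and put $a_i=(d_1b^{e_1}+\dots+d_ib^{e_i})\,\xi/N$. These numbers are distinct, and $a_k=\xi$. For $i<k$,
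\[
\ord_p(a_i-\xi)\ge e_{i+1}\ord_pb-\ord_pN\ge e_{i+1}.
\]

We shall use Lemma \ref{key} with $\eps_0=\eps/(10\log b)$ in place of $\eps$, and with $B=L$. Let $\delta\in(0,1]$ be fixed later, and put
\[
r_0=1+\lceil\delta\Omega'\rceil,\qquad n=r_0+s+1,\qquad\theta=c_1n^8,\qquad\beta=2\log b.
\]
Since $s\le\Omega$, we have $n\le5\Omega'$ and $n\le4L$. Set
\[
x_i=\max\{e_i,L^3\log K\},\qquad h_i=\beta x_i,\qquad w_i=e_{i+1}\quad(i<k),\qquad w_k=\theta h_k.
\]
Then $h(a_i)\le h_i$, and $w_i\le h_{i+1}$ for $i<k$. The number $A=\log(h_k/h_1)$ satisfies
\[
L-3\log L-\log\beta\le A\le L.
\]
Call $i$ \emph{good} if $w_i\ge\theta h_i$; in particular, $k$ is good. If $i<k$ is good, then $x_{i+1}=w_i$. If it is not, then $x_{i+1}\le\beta\theta x_i$. Hence
\begin{equation}\label{tele}
A\le k\log(\beta\theta)+\sum_{i<k,\ i\text{ good}}\log\frac{w_i}{\theta h_i}.
\end{equation}

Split the increasing list of good indices into chains of at least $2$ and at most $r_0$ consecutive members, each chain starting where the previous one ends. We need at most $1+k/(\delta\Omega')$ chains, and none if $k$ is the only good index.

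Consider a chain with first index $i'$ and last index $i''$. Put $A'=\log(h_{i''}/h_{i'})$ and
\[
E=\lceil n+c_1+\eps_0(\log L+A')\rceil.
\]
Then $E\le7L\le h_{i'}/L$ and $\log\xi\le\rme^L\log K\le h_{i''}\rme^L$. So Lemma \ref{key} applies to the $a_i$ of this chain. Since $q_j\ge j$, we have $\log8n\le(n/j)\log8q_j$, and therefore
\[
(\log8n)^s\le\frac{n^s}{s!}\,\rme^\Omega\le\rme^{n+\Omega}.
\]
By \eqref{concl}, the indices of the chain other than $i''$ thus contribute at most
\[
\frac\eps{10}A'+3\Omega+c_2(n+\log L)
\]
to the sum in \eqref{tele}, where $c_2\ge1$ does not depend on $\delta$.

Now take $\delta=\eps/(10c_2)$. Only finitely many primes satisfy $\log\log8q\le1/\delta$, so $s\le\delta\Omega+c_3$. It follows that $c_2(n+\log L)\le\eps\Omega/5+c_4\log L$. The numbers $A'$ add up to at most $A$. Summing over the chains, we get
\[
\Bigl(1-\frac\eps{10}\Bigr)A\le k\log(\beta\theta)+\Bigl(1+\frac k{\delta\Omega'}\Bigr)\Bigl(\Bigl(3+\frac\eps5\Bigr)\Omega+c_4\log L\Bigr).
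\]
As $L$ is large, this yields $(1-\eps/9)L\le(3+\eps/5)\Omega+8k\log\Omega'+c_5k$, and so
\begin{equation}\label{last}
L\le(3+\eps)\Omega+9k\log\Omega'+c_6k.
\end{equation}
Since $\Omega'\le2L$, we deduce that $L\le c_7(\Omega+k)\log L$. For large $L$, this gives $\log L\le2\log(\Omega+k)\le2(\Omega+\log k)$. Hence $\Omega'\le3(\Omega+\log k)$, and the theorem follows from \eqref{last}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $S$ be the set of prime factors of $N$. By the Prime Number Theorem, $P[N]\le y$ implies
\begin{equation}\label{pnt}
\Omega\le(1+o(1))\,\frac{y\log_2y}{\log y}\qquad(y\to\infty),
\end{equation}
with an effective error term. If the conclusion of the theorem fails, then $\Omega\le(1/3-\eps+o(1))\log_2N$, and $\log(\Omega+\log k)\le\log_3N$ for large $N$. Theorem \ref{main} then gives
\[
1\le(3+\eps)\Bigl(\frac13-\eps\Bigr)+\frac{9\eps}4+o(1)\le1-\frac{5\eps}{12}+o(1).
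\]
This bounds $N$ effectively.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor1} and \ref{cor2}]
Suppose that $P[N]\le\log_2N$, and let $S$ be the set of prime factors of $N$. We may assume that $k\le\log_2N$. By \eqref{pnt}, we have $\Omega\ll P[N]$ and $\Omega=o(\log_2N)$. Theorem \ref{main} gives
\[
(1-o(1))\log_2N\le(9+o(1))\,k\log(P[N]+\log_3N),
\]
which proves the first assertion of Corollary \ref{cor1}. The second follows, because $P[N]<\log_2N/(10\log_3N)$ implies $P[N]+\log_3N\le\log_2N$ for large $N$.

Finally, Theorem \ref{main} with $\eps=1$ gives $\log(bN/[N]_S)\ge\delta\log N$ for the $\delta$ of Corollary \ref{cor2}. Since $\delta$ decreases with $k$, this proves that corollary.
\end{proof}

\section{Additional remarks}

\begin{remark}
For $S$ the set of prime factors of $N$, the natural strengthening of Theorem \ref{main} is $\log_2N\ll_b\Omega+k$. It would give $\gg\log m$ nonzero binary digits for $3^m$. We have not been able to prove it. In Step 5, the height of $X$ is a sum of contributions from all $r$ scales, while the $p$-adic gain corresponds to only one. This forces $\theta$ to grow with $r$, and the chains must have length of order $\Omega+\log L$ to pay for the right-hand side of \eqref{concl}. That is the source of the factor $\log(\Omega+\log k)$.
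\end{remark}

\begin{remark}
The constants $3$ in Theorem \ref{main} and $1/3$ in Theorem \ref{thm1} come from the factor $(\log8n)^2$ in \eqref{concl}. One logarithm is the number $t$ of Theorem \ref{RM}. The other is the ratio $\ell/T$, which ensures that most admissible monomials have all their partial degrees below $\ell$. Removing both would give the constant $1$, as in \eqref{BK2} for $k=3$.
\end{remark}

\begin{remark}
The results of Section 1 remain true if $k$ denotes the number of blocks of equal consecutive digits; compare \cite[Remark 4.4]{BK}. Indeed, add an infinite block of leading zeros. Let the blocks start at the positions $0=e_1<\dots<e_{k+1}$ and consist of the digits $d_1,\dots,d_{k+1}$. The numbers
\[
a_i=\Bigl((N\bmod b^{e_i})-\frac{d_ib^{e_i}}{b-1}\Bigr)\frac\xi N
\]
are distinct, and $a_{k+1}=\xi$. They satisfy $h(a_i)\le\max\{(e_i+1)\log b,\log(bK)\}$, and $\ord_p(a_i-\xi)\ge e_{i+1}$ for $i\le k$. The proof of Theorem \ref{main} therefore applies with $k+1$ indices, and \eqref{tele} holds as written, since there are $k$ ratios $h_{i+1}/h_i$.
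\end{remark}

\end{document}
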